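\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\step}[1]{\par\smallskip\underline{step #1}.}
\allowdisplaybreaks

\begin{document}

\title{A short proof of global well-posedness for 2D incompressible heat conducting flows with temperature-dependent coefficients and arbitrary vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
Dong and Li proved that the non-homogeneous incompressible heat conducting Navier-Stokes equations in a bounded planar domain, with viscosity $\theta^\alpha$ and conductivity $\theta^\beta$, have a unique global strong solution for large data, and that it decays exponentially. They assume that $\alpha$ and the measure of the near-vacuum region are small. We give a short proof which needs no smallness of that region. The Kirchhoff transform moves the conductivity into the density weight, after which velocity and temperature obey the same three energy estimates. These are carried out once, on Galerkin approximations, and give existence and decay together. No local existence theorem and no variable-coefficient Stokes theory is used.}

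\section{Introduction}

A heat conducting incompressible fluid of variable density and unit specific heat, filling a bounded connected smooth domain $\Omega\subset\mathbb R^2$, is governed by
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+\dive(\rho u)=0,\qquad \dive u=0,\\
(\rho u)_t+\dive(\rho u\otimes u)+\nabla P=\dive(2\mu D(u)),\\
(\rho\theta)_t+\dive(\rho u\theta)-\dive(\kappa\nabla\theta)=2\mu|D(u)|^2 .
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the temperature $\theta$ and the pressure $P$, and $D(u)$ is the symmetric part of $\nabla u$. With $\mathbf n$ the outer normal, we prescribe
\begin{equation}\label{ibc}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad u=0,\quad \nabla\theta\cdot\mathbf n=0\ \text{ on }\partial\Omega .
\end{equation}
The Chapman-Enskog expansion \cite{CC} leads to the power laws
\begin{equation}\label{law}
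\mu=\theta^\alpha,\qquad \kappa=\theta^\beta,\qquad \alpha,\beta\ge0 .
\end{equation}

For the system without temperature, Choe and Kim \cite{ChoeKim} constructed strong solutions with vacuum under a compatibility condition. In two dimensions, large data are treated by the logarithmic inequality of Desjardins \cite{Des}. See Huang and Wang \cite{HW} for density-dependent viscosity, and Danchin and Mucha \cite{DM} for densities that are only bounded.

With the temperature included, Feireisl and M\'alek \cite{FM} obtained weak solutions for temperature-dependent coefficients. In three dimensions, Cho and Kim \cite{CK} found local strong solutions with vacuum when the coefficients are functions of $(\rho,\rho\theta)$, and Guo and Li \cite{GL} treated \eqref{law} for small data without vacuum. In two dimensions, Zhong \cite{Zh} allowed large data and vacuum for constant coefficients. The closest work is that of Dong and Li \cite{DL}. They solved \eqref{sys}--\eqref{law} globally for large data and small $\alpha$, assuming that
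\begin{equation}\label{vac}
|\{\rho_0\le c_0\}|\le\exp(-c_0^{-2})
\end{equation}
for a small constant $c_0$ determined by the data.

Our purpose is to prove their theorem more simply, and \eqref{vac} turns out to be unnecessary. We write $\int f=\int_\Omega f\,dx$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, $\dot f=f_t+u\cdot\nabla f$, and
\begin{gather*}
H^1_{0,\sigma}=\{u\in H^1_0:\dive u=0\},\qquad H^2_{\mathbf n}=\{f\in H^2:\nabla f\cdot\mathbf n|_{\partial\Omega}=0\},\\
\tilde\rho=\|\rho_0\|_\infty,\qquad \overline{\rho_0}=\frac1{|\Omega|}\int\rho_0,\qquad
\theta_*=\frac1{\overline{\rho_0}|\Omega|}\int\rho_0\Big(\theta_0+\frac12|u_0|^2\Big).
\end{gather*}
The diameter of $\Omega$ is $d$, and $\lambda$ is the first positive Neumann eigenvalue of $-\Delta$.

\begin{definition}\label{def}
(\emph{Strong Solution}) Let $2<q<\infty$. A strong solution on $[0,T]$ satisfies \eqref{sys}--\eqref{law} almost everywhere, with $\theta>0$, $\int P=0$ and
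\begin{equation}\label{class}
\left\{\begin{array}{l}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in C([0,T];L^q),\\
u\in C([0,T];H^1_{0,\sigma}\cap H^2),\quad \theta\in C([0,T];H^2_{\mathbf n}),\quad u,\theta\in L^2(0,T;H^3),\\
P\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
u_t,\theta_t\in L^2(0,T;H^1),\quad \sqrt\rho u_t,\sqrt\rho\theta_t\in L^\infty(0,T;L^2).
\end{array}\right.
\end{equation}
It is global if this holds for every $T>0$.
\end{definition}

\begin{theorem}\label{main}
Let $\beta\ge0$ and $\ut,M>0$. There are $\epsilon_0,C_0>0$, depending only on $\Omega,\beta,\ut,M$, with the following property. Let $0\le\alpha\le\epsilon_0$, $2<q<\infty$, and let
\[
0\le\rho_0\in W^{1,q},\qquad u_0\in H^1_{0,\sigma}\cap H^2,\qquad \ut\le\theta_0\in H^2_{\mathbf n}
\]
satisfy, for some $P_0\in H^1$ and $g_1,g_2\in L^2$,
\begin{gather}
\left\{\begin{array}{l}
-\dive(2\theta_0^\alpha D(u_0))+\nabla P_0=\sqrt{\rho_0}\,g_1,\\
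-\dive(\theta_0^\beta\nabla\theta_0)-2\theta_0^\alpha|D(u_0)|^2=\sqrt{\rho_0}\,g_2,
\end{array}\right.\label{comp}\\
\tilde\rho+1/\overline{\rho_0}+\|(u_0,\theta_0)\|_{H^2}+\|(g_1,g_2)\|_2\le M.\label{size}
\end{gather}
Then \eqref{sys}--\eqref{law} has a unique global strong solution, and
\begin{align}
\|u\|_{H^2}^2+\|P\|_{H^1}^2+\|\sqrt\rho u_t\|_2^2&\le C_0e^{-\sigma_1t},&
\sigma_1&=\frac{\pi^2\ut^\alpha}{\tilde\rho d^2},\label{dec1}\\
\|\theta-\theta_*\|_{H^2}^2+\|\sqrt\rho\theta_t\|_2^2&\le C_0e^{-\sigma_2t},&
\sigma_2&=\min\Big\{\sigma_1,\frac{\lambda\ut^\beta}{\tilde\rho}\Big\},\label{dec2}
\end{align}
the time derivatives being taken for a.e.\ $t$. In particular $\|(u,\theta-\theta_*)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
To recover \cite[Theorem 1.1]{DL}, fix any $c_0$ with $\exp(-c_0^{-2})\le|\Omega|/2$. Then \eqref{vac} gives $\overline{\rho_0}\ge c_0/2$, which is all that we need from it. The statement printed there requires two corrections, explained in the next two remarks.
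\end{remark}

\begin{remark}
The temperature rate in \cite{DL} is
\[
\min\Big\{\sigma_1,\ \frac{\pi^2\ut^\beta}{2\tilde\rho d^2}\big(1+\tilde\rho/\overline{\rho_0}\big)^{-2}\Big\}.
\]
It is derived from $\lambda\ge\pi^2/d^2$, which holds for convex domains \cite{PW}. Our $\sigma_2$ is at least as large whenever $\lambda\ge\pi^2/(8d^2)$. In a general domain the rate has to involve $\lambda$. Indeed, let $\alpha=\beta=0$, $\rho=1$, $u=0$ and $\theta=2+e^{-\lambda t}\varphi$, where $\varphi$ is a Neumann eigenfunction for $\lambda$ with $|\varphi|\le1$. The exact rate is $2\lambda$, and on a dumbbell with a thin neck this is less than $\pi^2/(8d^2)$.
\end{remark}

\begin{remark}
Our constants, including $\epsilon_0$, depend on $\Omega,\beta,\ut$ and $\|(g_1,g_2)\|_2$. So do those of \cite{DL}, although the statement there does not list all of these: the norms of $g_1,g_2$ are absorbed into $C$ in the proofs of Lemmas 3.3 and 3.5 of that paper, and $\epsilon_0$ is then defined through $C$. For $C_0$ the dependence is unavoidable. Take $\alpha=\beta=0$, $u_0=0$ and the density $\max\{\rho_0,\varepsilon\}$, where $\rho_0$ vanishes on a small disc on which $\Delta\theta_0\ne0$. Then $\|\sqrt\rho\theta_t(0)\|_2\to\infty$ as $\varepsilon\to0$.
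\end{remark}

Let us explain where the proof becomes simpler. In \cite{DL} the differentiated temperature equation is tested with $\theta_t$. This produces $\int\kappa'(\theta)\theta_t\nabla\theta\cdot\nabla\theta_t$, which carries neither a factor $\rho$ nor a factor $\alpha$. That term is the reason for \eqref{vac}, for a splitting of the domain, and for a bootstrap in three linked parameters. We take $\Theta=\int_0^\theta\kappa$ as the unknown throughout. The equation becomes
\[
b\dot\Theta-\Delta\Theta=2\mu|D(u)|^2,\qquad b=\rho/\kappa ,
\]
which has the form of the momentum equation with $b$ in place of $\rho$. The weight $b$ is not transported, but the resulting error $\int b|\Theta_t|^3$ vanishes in the vacuum. It is controlled by the logarithmic inequality that the velocity needs anyway. One lemma then handles the convection terms of both differentiated equations. We also use exponential weights from the start, so the round of estimates with polynomial weights in \cite{DL} is not needed. Finally, both elliptic operators now have constant coefficients up to a small error. The estimates therefore hold for eigenfunction approximations, and replace the local existence theorem quoted in \cite{DL}.

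Several ingredients are borrowed. From \cite{DL} we keep the bootstrap based on small $\alpha$, the order of the estimates, and the multipliers and the integration by parts in time in the first two temperature estimates. The velocity estimates follow \cite{Des,HW,DL}, and the approximation is of the semi-Galerkin type of \cite{AKM,ChoeKim}. The Kirchhoff transform and the multiplier $\Theta_t$ are classical. For compressible flows with vacuum they were used by Wen and Zhu \cite{WZ}, and the transform also appears in the recent work of Lei and Song \cite{LS}.

Section \ref{S2} contains the inequalities we need and Section \ref{S3} the a priori estimates. Theorem \ref{main} is deduced in Section \ref{S4}.

\section{Preliminaries}\label{S2}

Besides the Sobolev embeddings, we use the following standard facts \cite{AF,Galdi}. First,
\[
\|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\qquad \|fg\|_{H^1}\le C_r\|f\|_{W^{1,r}}\|g\|_{H^1}\quad(r>2).
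\]
Trudinger's inequality gives $\gamma,C>0$ such that $\int e^{2\gamma|f|^2}\le C$ whenever $\|f\|_{H^1}\le1$. Since $\Omega$ lies in a strip of width $d$,
\begin{equation}\label{korn}
2\|D(u)\|_2^2=\|\nabla u\|_2^2\ge\pi^2d^{-2}\|u\|_2^2\qquad(u\in H^1_{0,\sigma}).
\end{equation}
If $0\le a\le A$ and $\int a\ge1/A$, then Poincar\'e's inequality and the identity $\bar f\int a=\int af-\int a(f-\bar f)$ for the mean $\bar f$ give
\begin{equation}\label{poin}
\|f\|_{H^1}\le C(A,\Omega)\Big(\|\nabla f\|_2+\Big|\int af\Big|\Big).
\end{equation}
Elliptic regularity is needed only for constant coefficients.

\begin{lemma}[\cite{Galdi,Gr}]\label{ell}
Let $k\in\{0,1\}$ and $2\le r<\infty$. If $(u,p)\in H^1_{0,\sigma}\times L^2$ and $-\Delta u+\nabla p=G\in W^{k,r}$, then
$\|u\|_{W^{k+2,r}}+\|\nabla p\|_{W^{k,r}}\le C\|G\|_{W^{k,r}}$.
If $f\in H^2_{\mathbf n}$ and $\Delta f\in H^k$, then $\|\nabla f\|_{H^{k+1}}\le C\|\Delta f\|_{H^k}$ and $\lambda\|\nabla f\|_2^2\le\|\Delta f\|_2^2$.
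\end{lemma}

Each of the next three lemmas will be applied to both the velocity and the temperature. Their constants depend only on $A$, $\Omega$ and, where indicated, an arbitrary $\varepsilon>0$. The first is a form of Desjardins' inequality \cite{Des,DM}.

\begin{lemma}\label{log}
Let $0\le a\le A$, $w\in H^1$, $y=\int a|w|^2$ and $N=\|w\|_{H^1}^2$. Then
\[
\int a|w|^4\le C(1+y)N\log(e+N),\qquad \int a|w|^3\le\varepsilon N+C_\varepsilon y^2\log(e+y).
\]
\end{lemma}
\begin{proof}
Assume $N>0$, and let $f=|w|/\sqrt N$ and $L>1$. Distinguishing whether $e^{\gamma f^2}\le L$ or not, we see that $f^4\le\gamma^{-1}f^2\log L+L^{-1}f^4e^{\gamma f^2}$. By Trudinger's inequality,
\[
\int a|w|^4\le CN\big(y\log L+N/L\big).
\]
The choice $L=e+N$ gives the first claim. For $L=(e+y)/\eta^2$ with $0<\eta<1$ we get
\[
\int a|w|^3\le\Big(y\int a|w|^4\Big)^{1/2}\le Cy\sqrt{N\log L}+C\eta N\le C\eta N+C_\eta y^2\log(e+y).\qedhere
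\]
\end{proof}

\begin{lemma}\label{gron}
Let $\sigma\ge0$, and let $y,z,h,f\ge0$ be functions on $[0,T]$, with $y$ absolutely continuous. If
\[
y'+z\le hy\log(e+y)+f,\qquad y(0)+\int_0^T\big(h+e^{\sigma t}(f+\sigma y)\big)dt\le A,
\]
then $\sup_{[0,T]}e^{\sigma t}y+\int_0^Te^{\sigma t}z\,dt\le C$.
\end{lemma}
\begin{proof}
The function $G=e+e^{\sigma t}y+\int_0^te^{\sigma s}z\,ds$ satisfies $(\log\log G)'\le h+e^{\sigma t}(f+\sigma y)$.
\end{proof}

\begin{lemma}\label{conv}
Let $a$ be Lipschitz on $\overline\Omega\times[0,T]$ with $0\le a\le A$. Let $u,v\in W^{2,\infty}(0,T;H^2)$, where $u(t)\in H^1_{0,\sigma}$, $v$ is scalar or vector valued, and $\|u\|_{H^1}+\|\nabla v\|_2\le A$. Then, for a.e.\ $t$,
\begin{align*}
\frac12\frac d{dt}\|\sqrt av_t\|_2^2\le{}&\int(a\dot v)_t\cdot v_t+\int|\dot a|\big(|v_t|+|u\cdot\nabla v|\big)^2\\
&+\varepsilon\|(u_t,v_t)\|_{H^1}^2+C_\varepsilon\big(\|\sqrt av_t\|_2^2+\|\nabla v\|_{H^1}^2\big).
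\end{align*}
\end{lemma}
\begin{proof}
Put $\Phi=(\frac12v_t+u\cdot\nabla v)\cdot v_t$. Since $a_t=\dot a-\dive(au)$,
\[
\int(a\dot v)_t\cdot v_t-\frac12\frac d{dt}\|\sqrt av_t\|_2^2=\int\dot a\,\Phi+J,\qquad
J=\int a\big(u\cdot\nabla\Phi+(u\cdot\nabla v)_t\cdot v_t\big).
\]
By H\"older's inequality,
\begin{align*}
|J|\le{}&C\|av_t\|_3\big(\|u\|_6\|\nabla v_t\|_2+\|u_t\|_6\|\nabla v\|_2\big)+C\|u\|_6^2\|\nabla v\|_6\|\nabla v_t\|_2\\
&+C\|u\|_6\big(\|\nabla u\|_2\|\nabla v\|_6+\|u\|_6\|\nabla^2v\|_2\big)\|v_t\|_6\\
\le{}&C\big(\|av_t\|_3+\|\nabla v\|_{H^1}\big)\|(u_t,v_t)\|_{H^1}.
\end{align*}
Now use $\|av_t\|_3^2\le C\|\sqrt av_t\|_2\|v_t\|_{H^1}$ and Young's inequality.
\end{proof}

\section{A Priori Estimates}\label{S3}

From now on $\alpha\le1$. The letters $C,c$ denote positive constants depending only on $\Omega,\beta,\ut,M$.

\subsection{Approximate Solutions}

We extend the coefficients to all $\theta\in\mathbb R$ by $\mu=\max\{\theta,\ut\}^\alpha$ and $\kappa=\max\{\theta,\ut\}^\beta$, and set
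\[
\Theta=K(\theta)=\int_0^\theta\kappa(s)\,ds,\qquad b=\rho/\kappa,\qquad Q=2\mu|D(u)|^2 .
\]
Thus $b\dot\Theta=\rho\dot\theta$ and $\nabla\Theta=\kappa\nabla\theta$. As $K$ is a $C^1$ diffeomorphism of $\mathbb R$, we may regard $\mu$ and $\kappa$ as functions of $\Theta$. They are constant for $\theta\le\ut$. For $\theta>\ut$ we have $d\mu/d\Theta=\alpha\theta^{\alpha-1-\beta}$ and $d\log\kappa/d\Theta=\beta\theta^{-1-\beta}$. Hence
\begin{equation}\label{lip}
\Big|\frac{d\mu}{d\Theta}\Big|\le C\alpha,\qquad |\mu-1|\le C\alpha(1+|\Theta|),\qquad
\Big|\frac{d\kappa^{-1}}{d\Theta}\Big|\le C\kappa^{-1}\le C.
\end{equation}
In particular $|\dot b|\le Cb|\dot\Theta|$ when $\dot\rho=0$. The map $\Theta\mapsto\mu$ is continuous on $W^{1,4}$, because $\mu$ is a smooth function of $\max\{\Theta,K(\ut)\}$.

Let $\mathcal U_n$ be spanned by the first $n$ eigenfunctions of the Stokes operator $\mathcal A$, and $\mathcal W_n$ by the first $n$ Neumann eigenfunctions, the constant one included. We look for $\rho$, $u(t)\in\mathcal U_n$ and $\Theta(t)\in\mathcal W_n$ such that $\dot\rho=0$ and
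\begin{align}
\int\rho\dot u\cdot\phi+\int2\mu D(u):D(\phi)&=0&&(\phi\in\mathcal U_n),\label{G1}\\
\int b\dot\Theta\psi+\int\nabla\Theta\cdot\nabla\psi&=\int Q\psi&&(\psi\in\mathcal W_n).\label{G2}
\end{align}
The initial values of $u$ and $\Theta$ are the $L^2$ projections of $u_0$ and of $K(\theta_0)\in H^2_{\mathbf n}$. These converge in $H^2$ as $n\to\infty$. By \eqref{comp}, at $t=0$ we therefore have
\begin{equation}\label{compn}
-\dive(2\mu D(u))+\nabla P_0=\sqrt{\rho_0}g_1+r_1^n,\qquad -\Delta\Theta-Q=\sqrt{\rho_0}g_2+r_2^n,
\end{equation}
with $r_i^n\to0$ in $L^2$. As initial densities we take smooth functions
\[
\rho_0^n>\rho_0+\|r_1^n\|_2^2+\|r_2^n\|_2^2\quad\text{on }\overline\Omega
\]
that converge uniformly to $\rho_0$. The right-hand sides of \eqref{compn} are then of the form $\sqrt{\rho_0^n}g_i^n$ with $\|g_i^n\|_2\le M+1$.

For given $u\in C([0,T];\mathcal U_n)$, the density is $\rho_0^n$ composed with the inverse flow of $u$. It has the range and the mass of $\rho_0^n$, and it is a locally Lipschitz function of $u$ in the supremum norms. So \eqref{G1}--\eqref{G2} is a finite-dimensional system with positive definite mass matrices and locally Lipschitz coefficients. Picard iteration gives a solution, which persists as long as $(u,\Theta)$ stays bounded. By the equations, $(u_t,\Theta_t)$ is locally Lipschitz in time. This justifies all the computations below.

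In the rest of this section $n$ is large and fixed, and $\tilde\rho,\sigma_1,\sigma_2$ are computed from $\rho_0^n$. Note that $\sigma_2\le\sigma_1\le C$. Taking $\phi=u_t$ and $\psi=\Theta_t$ at $t=0$ and using \eqref{compn}, we obtain
\begin{equation}\label{init}
\|(u,\Theta)(0)\|_{H^2}+\|(\sqrt\rho u_t,\sqrt b\,\Theta_t)(0)\|_2\le C.
\end{equation}

\subsection{Bootstrap Argument}

The bootstrap involves only the viscosity, through the quantity
\[
\Lambda(T)=\sup_{0\le t\le T}\|\mu-1\|_{W^{1,4}}^2+\int_0^T\|\mu_t\|_4^2\,dt .
\]
Taking $\phi=\mathcal Au\in\mathcal U_n$ and writing $\mu=1+(\mu-1)$, we find from Lemma \ref{ell} that
\[
\|u\|_{H^2}\le C_\Omega\big(\|\rho\dot u\|_2+\|\mu-1\|_{W^{1,4}}\|u\|_{H^2}\big).
\]
We fix $\delta=\delta(\Omega)\in(0,1)$ so small that $\Lambda(T)\le2\delta$ implies
\begin{equation}\label{stokes}
\|u\|_{H^2}\le C\|\sqrt\rho\dot u\|_2\quad\text{on }[0,T].
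\end{equation}

\begin{proposition}\label{boot}
There is $\epsilon_0>0$, depending only on $\Omega,\beta,\ut,M$, such that for $\alpha\le\epsilon_0$ the approximate solution is global and $\Lambda(T)\le\delta$ for all $T$.
\end{proposition}

The proof rests on two parallel lemmas.

\begin{lemma}\label{vel}
If $\Lambda(T)\le2\delta$, then
\begin{equation}\label{U}
\sup_{0\le t\le T}e^{\sigma_1t}\big(\|u\|_{H^2}^2+\|\sqrt\rho u_t\|_2^2\big)+\int_0^Te^{\sigma_1t}\big(\|u\|_{H^2}^2+\|u_t\|_{H^1}^2\big)dt\le C.
\end{equation}
\end{lemma}
\begin{proof}
Let $X=\int Q$ and $Y=\|\sqrt\rho u_t\|_2^2$. Since $c\le\mu\le C$, the quantity $X$ is comparable to $\|u\|_{H^1}^2$.

\step1 The choice $\phi=2u$ gives $\frac d{dt}\|\sqrt\rho u\|_2^2+2X=0$, and $X\ge\sigma_1\|\sqrt\rho u\|_2^2$ by \eqref{korn}. Hence
\begin{equation}\label{u0}
\sup_{[0,T]}e^{\sigma_1t}\|\sqrt\rho u\|_2^2+\int_0^Te^{\sigma_1t}X\,dt\le C.
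\end{equation}

\step2 Take $\phi=2u_t$ and use $2\dot u\cdot u_t=|u_t|^2+|\dot u|^2-|u\cdot\nabla u|^2$. This gives
\begin{align*}
X'+Y+\|\sqrt\rho\dot u\|_2^2&=\|\sqrt\rho\,u\cdot\nabla u\|_2^2+2\int\mu_t|D(u)|^2\\
&\le C\Big(\int\rho|u|^4+\|\mu_t\|_4^2\Big)^{1/2}X^{1/2}\|u\|_{H^2}.
\end{align*}
By \eqref{stokes}, \eqref{u0} and the first inequality of Lemma \ref{log},
\[
X'+Y+c\|u\|_{H^2}^2\le C\big(X+\|\mu_t\|_4^2\big)X\log(e+X).
\]
Lemma \ref{gron} applies thanks to \eqref{u0}, and yields
\begin{equation}\label{u1}
\sup_{[0,T]}e^{\sigma_1t}X+\int_0^Te^{\sigma_1t}\big(Y+\|u\|_{H^2}^2\big)dt\le C.
\end{equation}
As $\|u\cdot\nabla u\|_2^2\le CX^{3/2}\|u\|_{H^2}$ and $X\le C$, it now follows from \eqref{stokes} that
\begin{equation}\label{u2}
\|u\|_{H^2}^2\le C(X+Y).
\end{equation}

\step3 Differentiate \eqref{G1} in time and take $\phi=u_t$:
\[
\int(\rho\dot u)_t\cdot u_t+\int2\mu|D(u_t)|^2=-\int2\mu_tD(u):D(u_t)\le C\|\mu_t\|_4\|u\|_{H^2}\|u_t\|_{H^1}.
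\]
Lemma \ref{conv} with $(a,v)=(\rho,u)$, where $\dot a=0$, and \eqref{u2} give
\[
Y'+c\|u_t\|_{H^1}^2\le C\|\mu_t\|_4^2\,Y+C\big(\|\mu_t\|_4^2X+Y+\|u\|_{H^2}^2\big).
\]
By \eqref{init} and \eqref{u1} we can apply Lemma \ref{gron} with $h=C\|\mu_t\|_4^2$. Together with \eqref{u1} and \eqref{u2}, this proves \eqref{U}.
\end{proof}

\begin{lemma}\label{temp}
If $\Lambda(T)\le2\delta$, then
\begin{equation}\label{Th}
\sup_{0\le t\le T}\Big(\|\Theta\|_2^2+e^{\sigma_2t}\big(\|\nabla\Theta\|_{H^1}^2+\|\sqrt b\,\Theta_t\|_2^2\big)\Big)+\int_0^Te^{\sigma_2t}\|\Theta_t\|_{H^1}^2dt\le C.
\end{equation}
\end{lemma}
\begin{proof}
This time let $X=\|\nabla\Theta\|_2^2$ and $Y=\|\sqrt b\,\Theta_t\|_2^2$. Put
\[
S=\|Q\|_2+\|Q_t\|_{4/3},\qquad F=\big(1+\|\mu_t\|_4^2\big)\|u\|_{H^2}^2+\|u_t\|_{H^1}^2 .
\]
H\"older's inequality gives $S\le C\|u\|_{H^2}F^{1/2}$. By \eqref{U}, therefore,
\begin{equation}\label{src}
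S+S^2\le CF,\qquad \sup_{[0,T]}e^{\sigma_1t}\|Q\|_2+\int_0^Te^{\sigma_1t}F\,dt\le C.
\end{equation}

\step1 The function $H(\theta)=\int_0^\theta K(s)\,ds\ge0$ satisfies $\kappa+|K|\le C(1+H)$ on $\mathbb R$. Taking $\psi=\Theta$ and using \eqref{poin} with $a=\rho$, we get
\[
\frac d{dt}\int\rho H+X=\int Q\Theta\le CS\Big(X^{1/2}+1+\int\rho H\Big)\le X+CF\Big(1+\int\rho H\Big).
\]
Gr\"onwall's inequality shows that $\int\rho(\kappa+|\Theta|)\le C$. It follows that $\int b\ge(\int\rho)^2/\int\rho\kappa\ge c$. So \eqref{poin} applies with both weights $\rho$ and $b$, and gives
\begin{equation}\label{t0}
\|\Theta\|_{H^1}^2\le C(1+X),\qquad \|\Theta_t\|_{H^1}^2\le C\big(Y+\|\nabla\Theta_t\|_2^2\big).
\end{equation}

\step2 Take $\psi=2\Theta_t$. As for the velocity,
\begin{equation}\label{t1}
\Big(X-2\int Q\Theta\Big)'+Y+\|\sqrt b\,\dot\Theta\|_2^2=\|\sqrt b\,u\cdot\nabla\Theta\|_2^2-2\int Q_t\Theta\le CF(1+X).
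\end{equation}
The choice $\psi=\Delta\Theta\in\mathcal W_n$ gives
\begin{equation}\label{lap}
(\lambda X)^{1/2}\le\|\Delta\Theta\|_2\le\|b\dot\Theta\|_2+\|Q\|_2 .
\end{equation}
Since $b\le\tilde\rho\ut^{-\beta}\le\lambda/\sigma_2$, we have $(\sigma_2X)^{1/2}\le\|\sqrt b\,\dot\Theta\|_2+CS$. Multiplying by $(\sigma_2X)^{1/2}$ and using Young's inequality, we find $\sigma_2X\le\|\sqrt b\,\dot\Theta\|_2^2+CSX^{1/2}$. Hence \eqref{src}--\eqref{t1} imply
\[
\Big(e^{\sigma_2t}\Big(X-2\int Q\Theta\Big)\Big)'+e^{\sigma_2t}Y\le Ce^{\sigma_2t}F(1+X).
\]
Moreover $2e^{\sigma_2t}|\int Q\Theta|\le C\|\Theta\|_2\le C+X/2$. We integrate and use Gr\"onwall's inequality to obtain
\begin{equation}\label{t2}
\sup_{[0,T]}e^{\sigma_2t}X+\int_0^Te^{\sigma_2t}Y\,dt\le C.
\end{equation}
Now that $X$ and $\|u\|_{H^2}$ are bounded, \eqref{lap} and Lemma \ref{ell} give
\begin{equation}\label{t3}
\|\nabla\Theta\|_{H^1}^2\le C\big(Y+\|u\|_{H^2}^2\big)\le C(Y+F).
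\end{equation}

\step3 Differentiate \eqref{G2} in time and take $\psi=\Theta_t$:
\[
\int(b\dot\Theta)_t\Theta_t+\|\nabla\Theta_t\|_2^2=\int Q_t\Theta_t\le CS\|\Theta_t\|_{H^1}.
\]
We apply Lemma \ref{conv} with $(a,v)=(b,\Theta)$. Here $|\dot b|\le Cb(|\Theta_t|+|u\cdot\nabla\Theta|)$ and
\[
\|u\cdot\nabla\Theta\|_3^3\le\|u\|_\infty^3\|\nabla\Theta\|_2\|\nabla\Theta\|_4^2\le C\|\nabla\Theta\|_{H^1}^2 .
\]
In view of \eqref{src}, \eqref{t0} and \eqref{t3}, the result is
\[
Y'+c\|\Theta_t\|_{H^1}^2\le C\int b|\Theta_t|^3+C(Y+F).
\]
The second inequality of Lemma \ref{log} turns this into
\[
Y'+\frac c2\|\Theta_t\|_{H^1}^2\le CY^2\log(e+Y)+C(Y+F).
\]
By \eqref{init}, \eqref{src} and \eqref{t2} we can apply Lemma \ref{gron} with $h=CY$. Together with \eqref{t0} and the first inequality in \eqref{t3}, this proves \eqref{Th}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{boot}:}
By \eqref{lip},
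\[
\Lambda(T)\le C\alpha^2\Big(1+\sup_{[0,T]}\|\Theta\|_{H^2}^2+\int_0^T\|\Theta_t\|_{H^1}^2dt\Big).
\]
So there is $C_1=C_1(\Omega,\beta,\ut,M)$ such that $\Lambda(0)\le C_1\alpha^2$, by \eqref{init}, and such that $\Lambda(T)\le2\delta$ implies $\Lambda(T)\le C_1\alpha^2$, by Lemma \ref{temp}. Choose $\epsilon_0\le1$ with $C_1\epsilon_0^2\le\delta$. As $\Lambda$ is continuous, $\Lambda\le\delta$ on the whole interval of existence. By \eqref{U} and \eqref{Th} the solution stays bounded there, so it is global. \hfill$\square$

\section{Global Well-Posedness}\label{S4}

In this section $T<\infty$ is arbitrary, and $L^p_TB$ stands for $L^p(0,T;B)$.

\begin{lemma}[Existence]\label{ex}
For $\alpha\le\epsilon_0$ there is a global strong solution that satisfies $\theta\ge\ut$, \eqref{U} and \eqref{Th}.
\end{lemma}
\begin{proof}
\step1 The approximations $(u^n,\Theta^n)$ are bounded in $L^\infty_TH^2$, and their time derivatives in $L^2_TH^1$. By the Arzel\`a-Ascoli theorem, a subsequence converges to some $(u,\Theta)$ in $C([0,T];W^{1,4})$ for every $T$.

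For the densities we use the DiPerna-Lions stability theorem \cite[Theorem 2.4]{Lions}. If the velocities converge in $L^2_TH^1_{0,\sigma}$, and the initial densities are uniformly bounded and converge in $L^1$, then the densities converge in $C([0,T];L^p)$, $p<\infty$, to the unique bounded solution $\rho$ of the limiting transport problem.

In each term of \eqref{G1} and \eqref{G2} at most one factor converges only weakly. Hence the limit satisfies these identities for all $\phi\in H^1_{0,\sigma}$ and $\psi\in H^1$, and it attains the initial data. It satisfies \eqref{U} and \eqref{Th} by lower semicontinuity, since the rates computed from $\rho_0^n$ tend to $\sigma_1,\sigma_2$. The Helmholtz decomposition gives $P\in L^\infty_TH^1$ with $\int P=0$, and
\begin{equation}\label{eqs}
\nabla P=\dive(2\mu D(u))-\rho\dot u,\qquad \Delta\Theta=b\dot\Theta-Q .
\end{equation}

The choice $\psi=\min\{\theta-\ut,0\}$ gives $\frac12\frac d{dt}\int\rho\psi^2+\int\kappa|\nabla\psi|^2\le0$. Thus $\rho\psi=0$ and $\nabla\psi=0$, so $\psi=0$. This means that $\theta\ge\ut$, and the coefficients are those of \eqref{law}.

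\step2 We check \eqref{class}. So far we know that $\theta,\mu\in L^\infty_TH^2$, that $u_t,\theta_t,\dot u,\dot\Theta\in L^2_TH^1$, and that $\sqrt\rho u_t,\sqrt\rho\theta_t\in L^\infty_TL^2$. As in \cite{HW,DL}, put $p=P/\mu$, so that
\[
-\Delta u+\nabla p=-\rho\dot u/\mu+(2D(u)-pI)\nabla\log\mu .
\]
Since $D(u),p,\nabla\log\mu\in L^\infty_TH^1$, the right-hand side lies in $L^2_TL^4$. Lemma \ref{ell} gives $\nabla u,p\in L^2_TW^{1,4}$. In particular $u\in L^2_TC^1(\overline\Omega)$, so its flow and the inverse flow are continuous in time with values in $C^1$. Therefore $\rho\in C([0,T];W^{1,q})$.

By the product estimate in $H^1$, the right-hand side above and $b\dot\Theta-Q$ now lie in $L^2_TH^1$. Lemma \ref{ell} gives $u,\Theta\in L^2_TH^3$ and $p\in L^2_TH^2$, whence $\theta\in L^2_TH^3$ and $P\in L^2_TH^2$. A function in $L^2_TH^3$ with time derivative in $L^2_TH^1$ belongs to $C([0,T];H^2)$ \cite[\S5.9]{Ev}. This applies to $u$ and $\theta$, and then $\rho_t=-u\cdot\nabla\rho\in C([0,T];L^q)$.

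\step3 It remains to show that $P\in C([0,T];H^1)$. By \eqref{eqs} it suffices to prove $\sqrt\rho z\in C([0,T];L^2)$ for $z=u_t$. We use Friedrichs' mollification argument. Let $\mathcal V=H^1_{0,\sigma}$. Then $z\in L^2_T\mathcal V$, and differentiating \eqref{G1} shows that $(\rho z)_t\in L^2_T\mathcal V'$. Extend $\rho$ and $z$ evenly to $t<0$, and let $z^\varepsilon=j_\varepsilon*z$ be a mollification in time. As $\rho$ is Lipschitz in time with values in $L^2$,
\[
(\rho z^\varepsilon)_t=j_\varepsilon*(\rho z)_t+\rho_tz^\varepsilon+\int_{\mathbb R}j_\varepsilon'(t-s)\big(\rho(t)-\rho(s)\big)z(s)\,ds
\]
is bounded in $L^2_T\mathcal V'$. The difference $w=z^\varepsilon-z^{\varepsilon'}$ tends to $0$ in $L^2_T\mathcal V$ as $\varepsilon,\varepsilon'\to0$. Hence both $\int\rho|w|^2$ and its derivative $2\langle(\rho w)_t,w\rangle-\int\rho_t|w|^2$ tend to $0$ in $L^1(0,T)$. So $\sqrt\rho z^\varepsilon$ is Cauchy in $C([0,T];L^2)$, as required.
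\end{proof}

\begin{lemma}[Uniqueness]\label{un}
If $\epsilon_0=\epsilon_0(\Omega,\beta,\ut,M)$ is small enough, every strong solution $(\hat\rho,\hat u,\hat\theta,\hat P)$ on $[0,T]$ with the same data equals that of Lemma \ref{ex}.
\end{lemma}
\begin{proof}
The argument of step 1 above gives $\hat\theta\ge\ut$. By continuity, it is enough to show that if the solutions agree at a time $t_0<T$, they agree on some interval $[t_0,t_1]$ with $t_1>t_0$. Choose $t_1$ so that $\|\hat u\|_{H^2}\le\|u(t_0)\|_{H^2}+1\le C$ on this interval. Write $[f]=f-\hat f$ and
\[
E=\|[\rho]\|_2^2+\|\sqrt\rho[u]\|_2^2+\epsilon_0\|\sqrt b[\Theta]\|_2^2,\qquad
N=\|[u]\|_{H^1}^2+\epsilon_0\|[\Theta]\|_{H^1}^2 .
\]
Below, $h$ denotes functions in $L^2(t_0,t_1)$ that may depend on $\epsilon_0$ and on both solutions.

From $[\rho]_t+u\cdot\nabla[\rho]=-[u]\cdot\nabla\hat\rho$ and $q>2$ we get $\frac d{dt}\|[\rho]\|_2^2\le h\sqrt{EN}$. For $(a,v)=(\rho,u)$ and $(a,v)=(b,\Theta)$,
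\begin{gather*}
\int\big(a\dot v-\hat a(\hat v_t+\hat u\cdot\nabla\hat v)\big)\cdot[v]=\frac12\frac d{dt}\|\sqrt a[v]\|_2^2+\int R\cdot[v],\\
R=-\tfrac12\dot a[v]+a[u]\cdot\nabla\hat v+[a](\hat v_t+\hat u\cdot\nabla\hat v).
\end{gather*}
Since $c\le\kappa\le C$, \eqref{lip} gives $|[b]|\le C(|[\rho]|+b|[\Theta]|)$ and $|\dot b|\le Cb|\dot\Theta|$. So $\|R\|_{4/3}\le h\sqrt E$ in both cases. The two equations are further coupled through $[\mu]D(\hat u)$ and $[Q]=2\mu D(u+\hat u):D([u])+2[\mu]|D(\hat u)|^2$. By \eqref{lip},
\[
\|[\mu]D(\hat u)\|_2\le C\epsilon_0\|[\Theta]\|_{H^1}\le C\sqrt{\epsilon_0N},\qquad \|[Q]\|_{4/3}\le C\sqrt N .
\]
Test the difference of the momentum equations with $[u]$ and that of the temperature equations with $\epsilon_0[\Theta]$. Adding the three estimates and using \eqref{poin} with $a=b$, we obtain
\[
E'+cN\le CE+h\sqrt{EN}+C\sqrt{\epsilon_0}\,N .
\]
Here $c$ and $C$ do not depend on $\epsilon_0$. If $C\sqrt{\epsilon_0}\le c/2$, then $E'+\frac c4N\le C(1+h^2)E$. Since $E(t_0)=0$, both $E$ and $N$ vanish on $[t_0,t_1]$. The pressures then agree by \eqref{eqs}.
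\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:}
Lemmas \ref{ex} and \ref{un} give a unique global strong solution. By \eqref{eqs}, $\|P\|_{H^1}\le C(\|u\|_{H^2}+\|\sqrt\rho u_t\|_2)$, so \eqref{dec1} follows from \eqref{U}.

The choices $\phi=u$ and $\psi=1$ show that $\int\rho(\theta+\frac12|u|^2)$ is conserved, that is, $\int\rho(\theta-\theta_*)=-\frac12\|\sqrt\rho u\|_2^2$. Also $\nabla\theta=\kappa^{-1}\nabla\Theta$ with $\|\kappa^{-1}\|_{W^{1,4}}\le C$, and $\rho\theta_t^2=\kappa^{-1}b\Theta_t^2$. By \eqref{poin} with $a=\rho$,
\[
\|\theta-\theta_*\|_{H^2}+\|\sqrt\rho\theta_t\|_2\le C\big(\|\nabla\Theta\|_{H^1}+\|\sqrt b\,\Theta_t\|_2+\|u\|_2^2\big).
\]
Hence \eqref{dec2} follows from \eqref{U} and \eqref{Th}. Uniform convergence follows from $H^2\subset L^\infty$. \hfill$\square$

\end{document}
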